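\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact optimal efficiency of a pulsed cavity quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest efficiency with which a $\Lambda$-type ensemble in a cavity can store or retrieve a prescribed temporal mode. No adiabatic approximation is made, and the peak power and energy of the control field may both be limited. We prove that the modes which the memory can emit form a convex set. This gives an exact variational formula for the optimum and shows that the optimization has no traps. A second exact formula covers the case in which the mode may be chosen freely. We also give explicit solutions. In particular, in a low-finesse cavity a finite control energy empties the memory, and the most economical read pulse has exactly the shape of the field that it retrieves.
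\end{abstract}

\maketitle

\section{Introduction}

The collective ground-state spin of an atomic ensemble can hold the quantum state of a light pulse and release it on demand \cite{reviews}. With continuous variables, the useful part of the released field is its projection on the mode of a local oscillator (LO). Dantan, Cviklinski, Pinard and Grangier \cite{dantan} computed this projection for an ensemble in a cavity, assuming that the intracavity field and the optical dipole follow the spin adiabatically. They obtained the efficiency $\eta(1-e^{-2a})$ for a matched LO, where $\eta$ is set by the cooperativity and $a$ measures the control energy. They also found that the emitted mode never coincides with the read pulse. Gorshkov \textit{et al.} showed that, in the adiabatic regime, a shaped control brings any mode to the efficiency $\eta$ \cite{gorshkov1}.

Outside this regime the known results are partial. Numerical optimization gives good pulses \cite{gorshkov4,giannelli}, and Ref.~\cite{gorshkov4} suggested on numerical evidence that they are globally optimal. The best efficiency is known when the output is required to be exactly proportional to the target \cite{vasilev,utsugi,tissot}, but this requirement excludes distorted outputs with a larger projection. Kollath-B\"onig \textit{et al.} \cite{kollath} maximized the projection with a one-parameter ansatz, in the two limits where either the cavity or the dipole can be eliminated. Austin \textit{et al.} \cite{austin} recently noted the difficulty of this problem when neither can be. For a freely chosen mode of finite duration and an unlimited control, Hughes \textit{et al.} \cite{hughes} gave a numerical method and analytic upper and lower bounds which do not coincide.

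In this paper we find the global optimum with the cavity, the dipole and the spin all treated dynamically. The main result, Eq.~(\ref{eq:main}), holds for any mode and any detunings, with ground-state decay and with limited control power and energy. Equation~(\ref{eq:matched}) is its counterpart for a free mode on resonance. Upper bounds on quantum control have been derived before from Lagrange duality and conservation laws \cite{zhang,mishra}, with no general guarantee that they can be reached. Here we prove that they are reached.

Finally, we solve several cases explicitly and show that the variable-transmission cavity of Ref.~\cite{dantan} remains an exact model of a low-finesse memory if its transmission is bounded.

\section{System considered}

We use the linearized model of Ref.~\cite{dantan}, to which we add detunings, intracavity loss and ground-state decay. The normalized annihilation operators $A$, $P$ and $S$ of the cavity field, the optical dipole and the spin obey
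\begin{subequations}\label{eq:model}
\begin{align}
\dot A&=-(\kappa+i\Delta_c)A+GP+\sqrt{2\kappa_e}\,A^{in},\\
\dot P&=-(\gamma+i\Delta)P-GA+\Omega S,\\
\dot S&=-\gamma_0S-\Omega^*P,
\end{align}
\end{subequations}
and $A^{out}=\sqrt{2\kappa_e}A-A^{in}$. Here $G$ is the collective coupling and $\kappa_e\le\kappa$ is the decay rate through the coupling mirror. The reservoirs are in the vacuum state and their Langevin forces are not written. We assume $\gamma_0\le\kappa,\gamma$.

The control acts during a finite window $[0,T]$. A complex pulse $\Omega(t)$ is called \textit{admissible} if $|\Omega|^2$ belongs to
\begin{equation}
\mathcal I=\Big\{I:\ 0\le I(t)\le\Omega_m^2,\ \int dt\,I\le W\Big\}.
\end{equation}
The peak value $\Omega_m$ is finite and $W$ may be infinite. An unlimited control is the limit $\Omega_m\to\infty$ with $W=\infty$. Following the conventions of Ref.~\cite{dantan}, we set
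\begin{gather}
2C=\frac{G^2}{\kappa\gamma},\qquad \eta=\frac{\kappa_e}{\kappa}\,\frac{2C}{1+2C},\nonumber\\
\Gamma=\gamma+\frac{G^2}{\kappa},\qquad a=\frac1\Gamma\int dt\,|\Omega|^2 .
\end{gather}

Let $f=\sqrt{2\kappa_e}A$ be the output obtained when Eqs.~(\ref{eq:model}) are solved for complex numbers, with $A^{in}=0$ and $(A,P,S)=(0,0,1)$ at $t=0$. An LO of normalized profile $h$ selects the operator $\int dt\,h^*A^{out}$. By linearity, this operator equals $\langle h|f\rangle S(0)$ plus annihilation operators of empty modes, where $\langle h|f\rangle=\int dt\,h^*f$. The readout is therefore a beam splitter of transmission
\begin{equation}
\eta_r=|\langle h|f\rangle|^2 .
\end{equation}
For instance, a stored variance $e^{-2r}$ is measured as $1+\eta_r(e^{-2r}-1)$. We denote by $\eta_{\rm opt}(h)$ the supremum of $\eta_r$ over admissible pulses.

\section{Writing: reduction to readout}

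Writing and reading are related by time reversal \cite{gorshkov1}, as we briefly check. Let $\mathsf H(\Omega)$ be the $3\times3$ matrix of Eqs.~(\ref{eq:model}) and $\Sigma={\rm diag}(1,-1,1)$. Then $\Sigma\mathsf H(\Omega)^T\Sigma=\mathsf H(\Omega^*)$. If $U$ is the propagator for the pulse $\Omega(t)$, the write pulse $\Omega^*(T-t)$ has the propagator $U_w(T,T-t)=\Sigma U(t,0)^T\Sigma$. Hence
\begin{equation}
S(T)=\int dt\,f(T-t)A^{in}(t)+\text{vacuum terms}.
\end{equation}
A state carried by the mode $h^*(T-t)$ is thus written with efficiency $|\langle h|f\rangle|^2$. Time reversal preserves admissibility, so it is enough to study the readout. From now on $A$, $P$ and $S$ are complex amplitudes.

\section{Readout}

\subsection{Accessible outgoing modes}\label{sec:convex}

We take $u=\Omega S$ as the unknown in place of $\Omega$. For any $u\in L^2[0,T]$, define $z=(A,P)^T$ and $f$ by
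\begin{equation}\label{eq:z}
\dot z=Lz+bu,\qquad z(0)=0,\qquad f=c^Tz,
\end{equation}
where $b=(0,1)^T$, $c=(\sqrt{2\kappa_e},0)^T$ and
\begin{equation}
L=\begin{pmatrix}-\kappa-i\Delta_c&G\\-G&-\gamma-i\Delta\end{pmatrix}.
\end{equation}
Both $z$ and $f$ are linear in $u$. Define also $n_u$ by the equation that governs $|S|^2$,
\begin{equation}\label{eq:ndot}
\dot n_u=-2\gamma_0n_u-2\,{\rm Re}(u^*P),\qquad n_u(0)=1 .
\end{equation}
With $D=-(L+L^\dagger)/2={\rm diag}(\kappa,\gamma)$, this reads
\begin{equation}\label{eq:balance}
\frac{d}{dt}\left(n_u+|z|^2\right)=-2z^\dagger Dz-2\gamma_0n_u ,
\end{equation}
and integrates to
\begin{align}
n_u(t)={}&e^{-2\gamma_0t}-|z(t)|^2\nonumber\\
&-2\int_0^tds\,e^{-2\gamma_0(t-s)}z^\dagger(D-\gamma_0)z .\label{eq:n}
\end{align}
Since $D\ge\gamma_0$, the function $n_u(t)$ is concave in $u$, and $n_u+|z|^2\le1$.

Let $I\in\mathcal I$. \textit{The function $u$ is generated by a pulse with $|\Omega|^2\le I$ if and only if}
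\begin{equation}\label{eq:feasible}
n_u\ge0\quad\text{and}\quad|u|^2\le I\,n_u
\end{equation}
\textit{almost everywhere.} Necessity follows from $n_u=|S|^2$. Conversely, on each interval where $n_u>0$, set
\begin{equation}\label{eq:inverse}
S=\sqrt{n_u}\,e^{i\varphi},\quad \dot\varphi=-\frac{{\rm Im}(u^*P)}{n_u},\quad \Omega=\frac uS,
\end{equation}
with $\varphi(0)=0$ on the first interval and any integration constant on the others. Set $S=\Omega=0$ elsewhere. On these intervals Eq.~(\ref{eq:ndot}) gives $\dot S=-\gamma_0S-\Omega^*P$, so that $|\dot S|\le\gamma_0+\Omega_m$. Being continuous, $S$ is then Lipschitz on $[0,T]$. Almost everywhere on the set $n_u=0$ one has $u=0$ and $\dot S=0$, so Eqs.~(\ref{eq:model}) hold there too.

The inversion (\ref{eq:inverse}) and the condition $n_u\ge0$ are known \cite{vasilev,utsugi,tissot,hughes}. Our results rest on combining them with the concavity of $n_u$. Let $u_0,u_1$ come from admissible pulses of intensities $I_0,I_1$, and write $n_j=n_{u_j}$. For $0\le\theta\le1$, put $u_\theta=(1-\theta)u_0+\theta u_1$ and $I_\theta=(1-\theta)I_0+\theta I_1$. The Cauchy-Schwarz inequality and concavity give
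\begin{equation}\label{eq:mix}
|u_\theta|^2\le I_\theta\left[(1-\theta)n_0+\theta n_1\right]\le I_\theta\,n_{u_\theta},
\end{equation}
with $n_{u_\theta}\ge0$ and $I_\theta\in\mathcal I$. Therefore \textit{the outputs $f$ of admissible pulses form a convex set.}

A constant phase of $\Omega$ multiplies $f$ by the same phase. Finding the best pulse thus amounts to maximizing the linear functional
\begin{equation}
O(u)=2\,{\rm Re}\langle h|f\rangle
\end{equation}
over the convex set of pairs $(u,I)$ obeying (\ref{eq:feasible}). Its supremum is $O_{\max}=2\sqrt{\eta_{\rm opt}}$, and Eq.~(\ref{eq:inverse}) returns the pulse.

\subsection{Optimal readout}\label{sec:dual}

We call \textit{weight} a continuously differentiable function $M$ on $[0,T]$ such that
\begin{equation}
M(T)=0,\qquad w\equiv2\gamma_0M-\dot M>0 .
\end{equation}
Every continuous $w>0$ defines one weight. One has $M\ge0$, so the matrix $K=2MD-\dot M$ satisfies $K\ge w$. Multiplying Eq.~(\ref{eq:balance}) by $M$ and integrating by parts gives, for every $u$,
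\begin{equation}\label{eq:sumrule}
\int dt\,\left(z^\dagger Kz+w\,n_u\right)=M(0).
\end{equation}

Next, let $y=(y_A,y_P)^T$ be any function with a square-integrable derivative and $y(T)=0$. Put $\zeta=ch+\dot y+L^\dagger y$, that is,
\begin{subequations}
\begin{align}
\zeta_A&=\sqrt{2\kappa_e}\,h+\dot y_A-(\kappa-i\Delta_c)y_A-Gy_P,\\
\zeta_P&=\dot y_P-(\gamma-i\Delta)y_P+Gy_A .
\end{align}
\end{subequations}
Since $y^\dagger z$ vanishes at both ends of the window, Eq.~(\ref{eq:z}) implies
\begin{equation}\label{eq:overlap}
\langle h|f\rangle=\int dt\,\left(\zeta^\dagger z+y_P^*u\right).
\end{equation}
For an admissible pulse, $u=\Omega S$ and $n_u=|S|^2$. The Cauchy-Schwarz inequality, with the weights of Eq.~(\ref{eq:sumrule}), then yields $\eta_r\le B[M,y]$, where
\begin{align}
B[M,y]=M(0)\bigg\{&\int dt\,\bigg[\frac{|\zeta_A|^2}{2\kappa M-\dot M}+\frac{|\zeta_P|^2}{2\gamma M-\dot M}\bigg]\nonumber\\
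&+\max_{I\in\mathcal I}\int dt\,\frac{I\,|y_P|^2}{2\gamma_0M-\dot M}\bigg\}.\label{eq:B}
\end{align}
When only the peak power is limited, the maximum is at $I=\Omega_m^2$.

Our main result is that this family of bounds is exact. \textit{For every mode $h$ an optimal admissible pulse exists, and}
\begin{equation}\label{eq:main}
\eta_{\rm opt}(h)=\inf_{M,y}B[M,y].
\end{equation}
Any pulse gives a lower bound on $\eta_{\rm opt}$, any trial pair $(M,y)$ gives an upper bound, and the two can be brought arbitrarily close. The proof has three steps.

\textit{(i) Compactness.} Let $\mathcal X$ be the convex set of pairs $x=(u,I)$ with $I\in\mathcal I$ and $\int dt\,|u|^2/I<\infty$. Where $I=0$, the ratio is $0$ if $u=0$ and infinite otherwise. For continuous $w>0$, define $V_w(x)=\int dt\,w|u|^2/I$ and
\begin{align}
\Phi_w(x)&=V_w(x)-\int dt\,w\,n_u\nonumber\\
&=V_w(x)+\int dt\,z^\dagger Kz-M(0).\label{eq:Phi}
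\end{align}
Condition (\ref{eq:feasible}) holds if and only if $\Phi_w(x)\le0$ for all $w$.

The ratio $|u|^2/I$ is jointly convex and lower semicontinuous, and is at least $|u|^2/\Omega_m^2$. The sublevel sets of $\Phi_w$ are therefore convex, bounded and, by Fatou's lemma, closed in $L^2\times L^2$. Hence they are weakly compact. So is the intersection of the sets $\{\Phi_w\le0\}$, on which the weakly continuous functional $O$ reaches its maximum. An optimal pulse thus exists.

\textit{(ii) Choice of $M$.} Fix $\epsilon>0$. The weakly compact sets $\{\Phi_w\le0,\ O\ge O_{\max}+\epsilon\}$ have no common point. Finitely many of them, with indices $w_1,\dots,w_k$, then have no common point. Consider the set $\mathcal C$ of points $(o,\phi_1,\dots,\phi_k)\in\mathbb R^{k+1}$ such that
\begin{equation}\label{eq:C}
o\le O(x),\qquad \phi_j\ge\Phi_{w_j}(x)\quad(1\le j\le k)
\end{equation}
for some $x\in\mathcal X$. It is convex and does not contain $(O_{\max}+\epsilon,0,\dots,0)$. A separating hyperplane provides numbers $\mu_0,\dots,\mu_k\ge0$, not all zero, with
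\begin{equation}
\mu_0O(x)-\sum_{j=1}^k\mu_j\Phi_{w_j}(x)\le\mu_0(O_{\max}+\epsilon)
\end{equation}
on $\mathcal X$. At $u=0$ all the $\Phi_{w_j}$ are strictly negative, which excludes $\mu_0=0$. We take $\mu_0=1$ and $w=\epsilon+\sum_{j\ge1}\mu_jw_j$. Now $\Phi_w$ is linear in $w$, and for $w\equiv1$ it is at least $-T$ because $n_u\le1$. Thus
\begin{equation}\label{eq:lagr}
O(x)-\Phi_w(x)\le O_{\max}+\epsilon(1+T)\quad\text{on }\mathcal X .
\end{equation}
Let $M$ be the weight associated with this $w$.

\textit{(iii) Choice of $y$.} The sublevel sets of $\Phi_w-O$ are weakly compact by the argument of step (i). So $O-\Phi_w$ has a maximum on $\mathcal X$, at a point $x_o=(u_o,I_o)$ with trajectory $z_o$. Define $y$ by the linear differential equation $\zeta=Kz_o$ with $y(T)=0$. By Eq.~(\ref{eq:overlap}), the derivative of $O-\int dt\,z^\dagger Kz$ at $u_o$ in the direction $u-u_o$ is $2\,{\rm Re}\int dt\,y_P^*(u-u_o)$. Moving from $x_o$ towards any $x\in\mathcal X$ and using the convexity of $V_w$, we get
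\begin{equation}
2\,{\rm Re}\int dt\,y_P^*(u-u_o)\le V_w(x)-V_w(x_o).
\end{equation}
Hence $x_o$ also maximizes $2\,{\rm Re}\int dt\,y_P^*u-V_w$. At fixed $I$ this expression is largest for $u=Iy_P/w$, so its maximum is $\max_{I}\int dt\,I|y_P|^2/w$. Using Eqs.~(\ref{eq:overlap}) and (\ref{eq:Phi}) together with $z_o^\dagger Kz_o=\zeta^\dagger K^{-1}\zeta$, we find
\begin{equation}
O(x_o)-\Phi_w(x_o)=\frac{B[M,y]}{M(0)}+M(0)\ge2\sqrt{B[M,y]} .
\end{equation}
With Eq.~(\ref{eq:lagr}), this gives $\sqrt B\le\sqrt{\eta_{\rm opt}}+\epsilon(1+T)/2$. Since $\epsilon$ is arbitrary, Eq.~(\ref{eq:main}) follows.

\subsection{Absence of traps}\label{sec:traps}

Numerical searches usually vary $\Omega$, in which $\eta_r$ is not concave, and one may ask whether they can meet false maxima \cite{gorshkov4}. Let $\Omega_0$ be an admissible pulse which is not optimal, with spin amplitude $S_0$. Let $\Omega_1$ be a better one, with its phase chosen so that the two overlaps have the same argument. The pulses $\Omega_\theta$ built from $u_\theta$ by Eq.~(\ref{eq:inverse}) are admissible, and are strictly better than $\Omega_0$ for all $\theta>0$. We examine their limit as $\theta\to0$.

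Where $S_0=0$, one has $u_\theta=\theta u_1$ and $n_{u_\theta}\ge\theta n_1$, so that $|\Omega_\theta|^2\le\theta\Omega_m^2$. The set $S_0\ne0$ consists of at most countably many intervals. On each of them $u_\theta$, $n_{u_\theta}$ and $\dot\varphi_\theta$ converge locally uniformly. A diagonal extraction gives a sequence $\theta\to0$ along which $e^{i\varphi_\theta}$ also converges on every interval. Along this sequence $\Omega_\theta\to e^{-i\alpha_j}\Omega_0$ on the $j$th interval, where the $\alpha_j$ are constants, equal to zero on the interval containing $t=0$. By dominated convergence, the limit $\tilde\Omega_0$ is reached in $L^2$.

Now let $s$ go from 0 to 1. Multiply $\Omega_0$ by $e^{-is\alpha_j}$ and $S_0$ by $e^{is\alpha_j}$ on the $j$th interval, and multiply $\Omega_0$ by $1-s$ where $S_0=0$. Almost everywhere on the latter set $\dot S_0=0$, and hence $\Omega_0^*P=0$. Equations~(\ref{eq:model}) therefore remain satisfied with the same $u$. This defines an $L^2$-continuous path of admissible pulses from $\Omega_0$ to $\tilde\Omega_0$.

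Thus \textit{every non-optimal pulse can be deformed continuously, without changing its output, into a pulse which is not a local maximum.} If $S_0$ does not vanish before the control is finally switched off, then $\tilde\Omega_0=\Omega_0$. \textit{A local maximum with this property is a global maximum.}

\subsection{Temporal matching}

If the LO can be shaped at will on $[0,T]$, the best choice is $h\propto f$ \cite{dantan} and the efficiency is $\|f\|^2=\langle f|f\rangle$. We must now maximize a convex functional, so Eq.~(\ref{eq:mix}) no longer suffices. We assume $\Delta_c=\Delta=0$, which makes $L$ real, and $W=\infty$, so that we may fix $I=\Omega_m^2$. We show that a single complex trajectory then reproduces any statistical mixture of two trajectories.

Take any $u_0,u_1\in L^2$, and let a bar denote their average with probabilities $1-\theta$ and $\theta$. Set
\begin{equation}
\rho={\rm Re}\,\overline{zz^\dagger},\qquad m={\rm Re}\,\overline{u^*z},\qquad q=\overline{|u|^2}.
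\end{equation}
For $\epsilon>0$ the matrix $\rho_\epsilon=\rho+\epsilon\,e^{Lt}e^{L^Tt}$ is positive definite and obeys
\begin{equation}
\dot\rho_\epsilon=L\rho_\epsilon+\rho_\epsilon L^T+bm^T+mb^T .
\end{equation}
The block matrix $\left(\begin{smallmatrix}\rho_\epsilon&m\\m^T&q\end{smallmatrix}\right)$ is positive semidefinite, so $m^T\rho_\epsilon^{-1}m\le q$.

Solve $\dot z_\epsilon=Lz_\epsilon+bu_\epsilon$ with the feedback $u_\epsilon=m^T\rho_\epsilon^{-1}z_\epsilon$ and $z_\epsilon(0)=\sqrt\epsilon\,(1,i)^T$. Both ${\rm Re}(z_\epsilon z_\epsilon^\dagger)$ and $\rho_\epsilon$ solve $\dot X=L_\epsilon X+XL_\epsilon^T$, with the real matrix $L_\epsilon=L+bm^T\rho_\epsilon^{-1}$. They have the same initial value, so they coincide. It follows that $|u_\epsilon|^2=m^T\rho_\epsilon^{-1}m\le q$.

Along some sequence $\epsilon\to0$, $u_\epsilon$ converges weakly to a function $u$ with $|u|^2\le q$. Then $z_\epsilon$ converges pointwise to the solution $z$ of Eq.~(\ref{eq:z}), and ${\rm Re}(zz^\dagger)=\rho$. This $u$ satisfies
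\begin{equation}\label{eq:purif}
\|f\|^2=\overline{\|f\|^2},\qquad \Phi_w(u)\le\overline{\Phi_w}\quad\text{for all }w .
\end{equation}

Replace $O$ by $\|f\|^2$ in Sec.~\ref{sec:dual}. This functional is weakly continuous on bounded sets, because the map $u\mapsto f$ is compact. By Eq.~(\ref{eq:purif}), the set $\mathcal C$ is still convex. Steps (i) and (ii) therefore apply, and for each $\epsilon>0$ they give a weight such that, for all $u$,
\begin{equation}\label{eq:lagr2}
\|f\|^2-Q_M(u)+M(0)\le\max_\Omega\|f\|^2+\epsilon(1+T),
\end{equation}
where
\begin{equation}
Q_M(u)=\int dt\,\Big(z^\dagger Kz+\frac{w|u|^2}{\Omega_m^2}\Big).
\end{equation}
Let $\Lambda[M]=\inf_uQ_M(u)/\|f\|^2$, the lowest eigenvalue of a linear problem. Rescaling $u$ in Eq.~(\ref{eq:lagr2}) shows that $\Lambda\ge1$. Taking $u=0$ shows that $M(0)$ does not exceed the right-hand side. Conversely, Eq.~(\ref{eq:sumrule}) gives $\Lambda\|f\|^2\le Q_M(u)\le M(0)$ for every weight and every admissible pulse. Hence \textit{the best efficiency with a matched LO is}
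\begin{equation}\label{eq:matched}
\max_h\eta_{\rm opt}(h)=\inf_M\frac{M(0)}{\Lambda[M]} .
\end{equation}
This determines exactly the finite-time extraction probability bracketed in Ref.~\cite{hughes}, which corresponds to $\gamma_0=0$ and $\Omega_m\to\infty$.

\section{Explicit solutions}

In this section $\gamma_0=\Delta_c=0$ and the peak power is free. Pulses may extend over the whole time axis, with $(A,P,S)\to(0,0,1)$ as $t\to-\infty$. The evolution is a contraction, so starting such a pulse at a finite time changes $f$ by an amount which vanishes in $L^2$ as that time recedes. The efficiencies below are thus limits of efficiencies on finite windows.

\subsection{Smooth modes in an arbitrary cavity}

For any pulse, Eq.~(\ref{eq:n}) gives $2\int dt\,(\kappa|A|^2+\gamma|P|^2)\le1$, with $GP=\dot A+\kappa A$. In Fourier space this reads
\begin{equation}\label{eq:ellipsoid}
\int\frac{d\omega}{2\pi}\frac{|f(\omega)|^2}{\eta(\omega)}\le1,\qquad
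\eta(\omega)=\frac{\eta}{1+\omega^2/\lambda^2},
\end{equation}
where $\lambda=\kappa\sqrt{1+2C}$ and $\eta(\omega)$ is the known efficiency for a monochromatic field \cite{austin}. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:lorentz}
\eta_{\rm opt}(h)\le\int\frac{d\omega}{2\pi}\,\eta(\omega)|h(\omega)|^2 .
\end{equation}
\textit{For unlimited control energy, this is an equality whenever $h>0$ and $|\dot h|\le\nu h$ with $\nu\le\frac14\min(\kappa,\Gamma)$.}

To see this, take $f(\omega)\propto\eta(\omega)h(\omega)$, normalized so as to saturate Eq.~(\ref{eq:ellipsoid}). Then $A$ is a positive multiple of the convolution of $h$ with $e^{-\lambda|t|}$. Consequently $|\dot A|\le\nu A$ and $|\ddot A|\le\lambda\nu A$. It follows that $(\kappa-\nu)A\le GP\le(\kappa+\nu)A$ and $\int_t^\infty ds\,A^2\ge A(t)^2/2\nu$. Therefore
\begin{align}
n_u&=2\int_t^\infty ds\,(\kappa A^2+\gamma P^2)-A^2-P^2\nonumber\\
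&\ge\frac{A^2}{\nu G^2}\left[(\kappa-\nu)G^2+\gamma(\kappa-\nu)^2-\nu(\kappa+\nu)^2\right]\nonumber\\
&\ge\frac{23\kappa G^2+11\gamma\kappa^2}{64\,\nu G^2}\,A^2,
\end{align}
where we used $\nu(\kappa+\nu)^2\le\frac{25}{64}\Gamma\kappa^2$. Since $u=\dot P+(\gamma+i\Delta)P+GA$ is bounded by a multiple of $A$, Eq.~(\ref{eq:inverse}) defines a bounded pulse which emits $f$ and reaches the bound.

If instead one imposes $f\propto h$ \cite{vasilev,utsugi,tissot}, Eq.~(\ref{eq:ellipsoid}) limits the efficiency to the harmonic mean of $\eta(\omega)$ over the spectrum of $h$. The true optimum is the arithmetic mean, which is strictly larger. For the mode $h=\sqrt\nu\,e^{-\nu|t|}$ of a photon heralded from a parametric oscillator, one finds
\begin{equation}
\eta_{\rm opt}=\eta\left[1-\frac{\nu^2}{(\lambda+\nu)^2}\right],
\end{equation}
whereas the harmonic mean is $\eta[1-\nu^2/(\lambda^2+\nu^2)]$.

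\subsection{Homodyning with the read pulse}

In a low-finesse cavity ($\kappa\to\infty$ at fixed $\Gamma$ and $\eta$), Eqs.~(\ref{eq:model}) become
\begin{equation}\label{eq:bad}
\dot P=-(\Gamma+i\Delta)P+\Omega S,\qquad\dot S=-\Omega^*P,
\end{equation}
with $f=\sqrt{2\Gamma\eta}\,P$. Reference~\cite{dantan} also eliminates $P$, which we keep. If $S_\infty$ is the final spin amplitude,
\begin{equation}
1-S_\infty=\int dt\,\Omega^*P,\quad 1-|S_\infty|^2=2\Gamma\int dt\,|P|^2 .
\end{equation}
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:CS}
(1-|S_\infty|)^2\le|1-S_\infty|^2\le\frac a2\left(1-|S_\infty|^2\right),
\end{equation}
so that $|S_\infty|\ge(2-a)/(2+a)$. Since $\eta_r\le\eta(1-|S_\infty|^2)$, any pulse and any LO obey
\begin{equation}\label{eq:energy}
\eta_r\le\eta\,\frac{8a}{(2+a)^2}\qquad(a\le2).
\end{equation}
For $\Delta=0$ and $\beta=a\Gamma/2$, direct substitution shows that
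\begin{equation}\label{eq:sech}
\Omega=\frac{\beta}{\cosh\beta t},\quad P=\frac{\Omega}{\Gamma+\beta},\quad S=\frac{\Gamma-\beta\tanh\beta t}{\Gamma+\beta}
\end{equation}
solves Eqs.~(\ref{eq:bad}), has $\int dt\,\Omega^2=a\Gamma$, and reaches the bound. For $\Delta\neq0$ one multiplies $\Omega$ and $P$ by $e^{-i\Delta t}$.

Equations~(\ref{eq:bad}) with real $\Omega$ and $\Delta=0$ are Bloch equations with transverse relaxation. Their minimum-energy pulses were obtained by Stefanatos \cite{stefanatos}, and Eq.~(\ref{eq:energy}) is the counterpart of that result for a memory. It has two consequences here.

First, \textit{the optimal efficiency exceeds $\eta(1-e^{-2a})$ at every energy, and equals $\eta$ as soon as $a=2$.} Indeed $(2-a)/(2+a)<e^{-a}$ for $a>0$.

Second, equality in Eq.~(\ref{eq:CS}) requires $\Omega\propto P$. Thus \textit{for $a\le2$ an optimal read pulse has exactly the profile of the emitted field}, and is itself the best LO. It gives $\eta$ at $a=2$, whereas the delayed Gaussian read pulse used as an LO in Ref.~\cite{dantan} gives at best $0.96\,\eta$, at $a\simeq2.5$. The mode mismatch found there is unavoidable only within the adiabatic approximation.

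Such self-matched pulses exist at any finesse. Put $\Delta=0$ and $\Omega=\mu A$ in Eqs.~(\ref{eq:model}), with real amplitudes and $\mu>G+\kappa\gamma/G$. At the fixed point $(0,0,1)$ the linearized motion of $(A,P)$ has determinant $\kappa\gamma-G(\mu-G)<0$, so there is an unstable manifold. A trajectory on it remains in the unit ball and has $\int dt\,A^2\le1/2\kappa$. It defines a bounded pulse of finite energy with $f\propto\Omega$.

\section{Analogy with a cavity with bounded transmission}

We return to a window $[0,T]$ and an arbitrary mode $h$, for the low-finesse model (\ref{eq:bad}) with unlimited control. Put $\mathcal N=|P|^2+|S|^2$ and $k=\Gamma|P|^2/\mathcal N$. Then $\dot{\mathcal N}=-2k\mathcal N$ and
\begin{equation}\label{eq:toy}
|f(t)|=\sqrt{2\eta k(t)}\;e^{-\int_0^tds\,k(s)},\qquad0\le k\le\Gamma .
\end{equation}
Conversely, let $\chi$ be smooth and complex, with $\chi(0)=0$ and $k=|\chi|^2/2<\Gamma$. The dipole $P=\chi e^{-\int k}/\sqrt{2\Gamma}$ gives $n_u=(1-k/\Gamma)e^{-2\int k}>0$, so Eq.~(\ref{eq:inverse}) provides a bounded pulse. By density, every mode (\ref{eq:toy}) can be approached, with any phase. The toy model of Ref.~\cite{dantan}, an empty cavity with a controllable decay rate $k(t)$, is therefore exact at all speeds provided that $k\le\Gamma$.

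The rule for capturing a pulse with such a cavity, used by Wong and Jiang \cite{wong}, is to cancel the reflection when possible and to open the cavity fully otherwise. To carry it over to the memory, define $v\ge0$ by $v(T)=0$ and
\begin{equation}\label{eq:v}
-\dot v=\max_{0\le k\le\Gamma}\left(\sqrt{2k}\,|h|-kv\right).
\end{equation}
The right-hand side is Lipschitz in $v$, so the solution is unique. For any control,
\begin{equation}
\frac{d}{dt}\left(v\sqrt{\mathcal N}\right)=(\dot v-kv)\sqrt{\mathcal N}\le-\frac{|h||f|}{\sqrt\eta},
\end{equation}
with equality for $k=\min(\Gamma,|h|^2/2v^2)$. Integrating, and giving $f$ the phase of $h$, we obtain
\begin{equation}
\eta_{\rm opt}(h)=\eta\,v(0)^2 .
\end{equation}
The optimal output is proportional to $h$ on each interval where $k<\Gamma$, and its modulus decays as $e^{-\Gamma t}$ where $k=\Gamma$.

If $\ln|h|$ is concave on $(0,T)$, there is at most one switch between these behaviors. Indeed, $p=\sqrt{2\Gamma}\,v/|h|$ obeys $\dot p/p=\ell+\dot v/v$, where $\ell=-d\ln|h|/dt$ is nondecreasing. Equation~(\ref{eq:v}) gives $\dot v/v<-\Gamma$ for $p<1$ and $\dot v/v\ge-\Gamma$ for $p\ge1$. If $p$ rose to 1 from below, then $\ell>\Gamma$ from that time on, and $p$ would remain at least 1. But $\dot v\ge-\Gamma v$ would then contradict $v(T)=0$. For Gaussian, hyperbolic-secant, exponential and square modes, the single-critical-time strategy of Ref.~\cite{kollath} is thus globally optimal in this limit. Equation~(\ref{eq:v}) covers all other modes as well.

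\section{Conclusion}

The transfer of a prescribed mode into or out of a cavity memory is a convex problem, whatever the speed of the transfer and the limits on control power and energy. Equation~(\ref{eq:main}) gives its exact optimum, and allows one to certify how far any pulse is from it. Equation~(\ref{eq:matched}) does the same for a free mode, on resonance and at limited peak power. These formulas are variational, and we have evaluated the optimum explicitly only in the cases treated above. Since the memory acts as a beam splitter, the results apply equally to squeezed, entangled and single-photon states.

The proofs of Secs.~\ref{sec:convex}--\ref{sec:traps} use only the inequality $D\ge\gamma_0$ and the presence of a single spin mode. They hold unchanged for any finite number of cavity modes or excited levels, with $P$ and $y_P$ replaced by $b^\dagger z$ and $b^\dagger y$. They do not cover free-space propagation or inhomogeneous broadening, where several spin modes share the same control field.

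\end{document}
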